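\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\U{{\bf U}}
\def\cA{{\cal A}}
\def\ep{\varepsilon}
\def\th{\theta}
\def\pt{\partial}
\def\tr{{\rm tr}\,}
\def\Re{{\rm Re}\,}
\def\diag{{\rm diag}}

\title{Linear Stability of Elliptic Ring Solutions to the Planar $N$-body Problem with a Dominant Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic relative equilibria made of one heavy body and $n$ light co-orbital satellites. Using $\omega$-Morse indices, we obtain an algebraic stability criterion for arbitrary satellite masses and every eccentricity $e\in(0,1)$. It completes the classification of Maxwell's regular ring with a large central mass: the ring is linearly stable exactly when $n\ge7$, or $n=6$ and $e>e_6\approx0.4811$, or $n=5$ and $e>e_5\approx0.8901$. Thus eccentricity stabilizes the rings of five and six satellites, whose circular motions are unstable for every central mass. It also shows that Moeckel's minimum conjecture does not extend to elliptic motions. Linearly stable solutions generated by nondegenerate saddles exist at every $e\in(0,1)$. For $e$ close to $1$, they exist on an open set of masses for every number $N\ge6$ of bodies.
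\end{abstract}

{\bf 2020 MS classification:} 70F10, 37J25, 70F15

{\bf Running title:} Linear Stability of Elliptic Ring Solutions.

\section{Introduction}
Consider $N=n+1$ point masses $m_0,\dots,m_n>0$ at positions $q_0,\dots,q_n\in\R^2\cong\C$. They move according to
\begin{equation}\label{newton}
m_j\ddot q_j=\frac{\pt U}{\pt q_j},\qquad U(q)=\sum_{j<k}\frac{m_jm_k}{|q_j-q_k|}.
\end{equation}
A configuration $a$ with center of mass at the origin is central if $\frac{\pt U}{\pt q_j}(a)=-\lambda m_ja_j$ for all $j$. We always scale $a$ so that $\lambda=1$. Central configurations are the critical points of $U$ on the level sets of the moment of inertia. Their Morse index and nondegeneracy are understood modulo rotations.

Multiplying $a$ by a complex-valued Kepler ellipse of eccentricity $e$ gives a periodic solution of \eqref{newton}, called an elliptic relative equilibrium (ERE). Once the translations and the Keplerian variations are removed, the essential part of the linearized system remains \cite{MS}. Let $\U$ be the unit circle. The ERE is \emph{linearly stable} if the monodromy of the essential part is diagonalizable with spectrum in $\U$. It is \emph{unstable} if some multiplier lies off $\U$.

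The classical example is Maxwell's ring \cite{Max}, in which $n$ unit masses form a regular polygon around a central mass $m$. For $e=0$, Moeckel \cite{M95} showed that it is linearly stable for large $m$ if and only if $n\ge7$. For $3\le n\le6$ no central mass stabilizes it; see also Roberts \cite{Rob}. More generally, Moeckel \cite{M94} proved that a nondegenerate co-orbital configuration around a sufficiently dominant mass has a stable circular motion exactly when it is a local minimum. He then asked whether every linearly stable relative equilibrium comes from a nondegenerate minimum \cite[Problem 16]{ACS}. Hu and Sun \cite{HS} excluded odd Morse index, and Hu and Wu \cite{HW1} recently answered the question affirmatively for four bodies.

For $e>0$, Hu, Long and Ou \cite{HLO} raised the question whether Moeckel's conjectures hold for EREs. They proved that the ring with $n\ge8$ is linearly stable at each eccentricity when $m$ is large, and Ou and Sun \cite{OS} added $n=7$. Explicit stable regions for $n\ge9$ are given in \cite{HOS}, and the mass threshold and its behavior for large $n$ are studied in \cite{HW2}. The rings with $n=2$ and $n=3$ are unstable for all $m$ and $e$ \cite{ZL,HW1}. To our knowledge, the cases $n=4,5,6$ with large $m$ have remained undecided, and no criterion for general co-orbital configurations has been available when $e>0$.

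Our use of $\omega$-Morse indices follows Liu's study of the elliptic rhombus solutions \cite{Liu}, which builds on \cite{HLS,Long}. There, as here, one splits the linearized system by symmetry, reads off the multipliers from the $\omega$-Morse indices of Sturm--Liouville operators, and rescales to make the dependence on a parameter monotone. In \cite{Liu} the index vanishes for all $\omega\in\U$, which forces hyperbolicity. We use the opposite extreme: if the index varies with $\omega$ as much as the dimension permits, then the system is linearly stable. We compute this variation near $\omega=1$ on two scales. They correspond to the libration and secular frequencies familiar in co-orbital dynamics (cf.\ \cite{LRC}).

Let $m_0=1$ and $m_j=\ep w_j$ for $1\le j\le n$, with fixed weights $w_j>0$. A \emph{co-orbital family} is a family of central configurations $a(\ep)$ such that $a_j-a_0\to e^{i\th_j}$ as $\ep\to0$, where the limit points are distinct. Put $\ell(\th)=2|\sin(\th/2)|$ and
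\begin{equation}\label{hpg}
h(\th)=\cos\th+\frac{3+\cos\th}{2\ell^3},\qquad
p(\th)=\frac{3(1+\cos\th)}{2\ell^3},\qquad
g(\th)=\frac i2\Big(\frac1{\ell^3}-1\Big)\sin\th .
\end{equation}
Equip $\C^n$ with the product $\langle u,v\rangle=\sum w_j\bar u_jv_j$, and let $W=\{u:\sum w_ju_j=0\}$. Define
\begin{equation}\label{BPG}
(\Delta_fu)_j=\sum_{k\ne j}w_kf(\th_k-\th_j)(u_j-u_k),\qquad B=\Delta_h,\quad P=\Delta_p,\quad \Gamma=\Delta_g .
\end{equation}
We shall see that $B$, $P$ and $\Gamma$ act on $W$ as Hermitian operators, and clearly $P\ge0$. The operator $B$ is the Hessian of Hall's potential $\sum_{j<k}w_jw_k(\ell^{-1}+\ell^2/2)(\th_k-\th_j)$. Moeckel's circular criterion is $B>0$.

Suppose a rotation of the plane preserves every $a(\ep)$ and permutes satellites of equal mass. Then the essential part splits along the eigenspaces of the induced permutation of $W$. By a \emph{sector} we mean one of these eigenspaces, or $W$ itself. On a sector of dimension $d$, and for $e\in(0,1)$, set $\eta=\sqrt{1-e^2}$ and
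\begin{equation}\label{T}
\Lambda=e^2P+(2+e^2)B,\quad \Sigma=P+\frac{3+\eta}{1+\eta}B,\quad
T(z)=\begin{pmatrix}2B/\eta&2B&-2iez\\ 2B&\Lambda&-4ie\Gamma\\ 2iez&4ie\Gamma&\Sigma\end{pmatrix}.
\end{equation}
Let $\phi(\cdot)$ denote the number of negative eigenvalues. We say that $T$ has \emph{full variation} if there are real numbers $z_0<\dots<z_r$, with every $T(z_j)$ invertible, such that
\[
\sum_{j=1}^r|\phi(T(z_j))-\phi(T(z_{j-1}))|=2d .
\]
This holds, for example, if $\det T$ has $2d$ simple real zeros.

\begin{theorem}\label{thm:crit}
Fix a co-orbital family, a sector and $e\in(0,1)$. The following hold for all sufficiently small $\ep>0$.
\begin{itemize}
\item[(i)] If $\Lambda$ has a negative eigenvalue, or if $\Lambda>0$ and $\det T$ has a non-real zero, then the ERE is unstable.
\item[(ii)] If $\Lambda>0$ and $T$ has full variation, then the system in this sector is linearly stable. When the sector is $W$, stability persists for all nearby masses and central configurations.
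\end{itemize}
\end{theorem}

On a circle, advancing a satellite along its orbit is the same as rotating that orbit. On an ellipse these are different operations. The first is governed by $\Lambda$, which can be positive even when $B$ is not. The negative directions of $B$ then pass to the slow precession of the ellipses, where the coupling $\Gamma$ can stabilize them. This happens for the regular rings.

\begin{theorem}\label{thm:ring}
Define $e_5\approx0.8901$ and $e_6\approx0.4811$ by
\[
e_5^2=\frac{10-(8-\sqrt5)\cot\frac\pi5}{(10-2\sqrt5)\cot\frac\pi5-5},\qquad e_6^2=\frac{200-114\sqrt3}{11}.
\]
For $n\ge2$ and $e\in(0,1)$, there is $m_*(n,e)$ such that the following hold for Maxwell's ring with $m>m_*(n,e)$.
\begin{itemize}
\item[(i)] The ERE is linearly stable if $n\ge7$, or if $n\in\{5,6\}$ and $e>e_n$.
\item[(ii)] The ERE is unstable if $n\le4$, or if $n\in\{5,6\}$ and $e\le e_n$.
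\end{itemize}
\end{theorem}

The case $n\ge7$ is quoted from \cite{HLO,OS}, and we prove the rest. For $n=5,6$ the central configuration is a saddle, so the minimum conjecture fails for EREs. The failure is not confined to large eccentricities or to symmetric masses.

\begin{theorem}\label{thm:saddle}
Call an ERE a \emph{stable saddle} if it is linearly stable and its central configuration is nondegenerate with Morse index two.
\begin{itemize}
\item[(i)] Stable saddles exist at every eccentricity $e\in(0,1)$. One may take $N=9$ for $e\le1/2$, $N=7$ for $e>e_6$, and $N=6$ for $e>e_5$.
\item[(ii)] There is $e_*<1$ such that, for every $e\in(e_*,1)$ and every $N\ge6$, stable saddles of eccentricity $e$ exist for a nonempty open set of masses.
\end{itemize}
\end{theorem}

The bound $m_*(n,e)$ is not made explicit. We do not decide whether stable saddles exist for $N=4,5$, and we make no claim about Moeckel's question at $e=0$.

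Section 2 writes the essential part as a perturbation of the linearized Kepler problem. Section 3 computes the indices near $\omega=1$ and proves Theorem \ref{thm:crit}. Section 4 proves Theorems \ref{thm:ring} and \ref{thm:saddle}. The index count and the Keplerian integrals are placed in the Appendix.

\section{Reduction of the Linearized System}
Let $M=\sum m_j$. On the space $\{v\in\C^{n+1}:\sum m_jv_j=0\}$ use the Hermitian norm $|v|^2=\sum m_j|v_j|^2$. Let $R$ be the real symmetric operator with quadratic form $R(v)=|v|^2+D^2U(a)(v,v)$. The Hermitian orthogonal complement $E$ of $a$ is invariant under $R$, and $R|_E$ is the Hessian of the central configuration.

Take the true anomaly $t$ as independent variable, and let $J$ denote multiplication by $i$ on $E$. By Meyer and Schmidt \cite{MS} (see also \cite[Section 2]{HLO}), the essential part is
\begin{equation}\label{ess}
v''+2Jv'=\frac{Rv}{\rho(t)},\qquad \rho(t)=1+e\cos t,\qquad v\in E .
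\end{equation}
For a co-orbital family, write $b_j=a_j-a_0$ and $\delta=\ep+\max_j|b_j-e^{i\th_j}|$.

\begin{proposition}\label{prop:red}
There are complex-linear coordinates $x+iy\in W$ on $E$, with $x,y$ real, in which
\[
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
R=\begin{pmatrix}3I&0\\0&0\end{pmatrix}+\ep V_\ep,\qquad
V_\ep=\begin{pmatrix}A_\ep&C_\ep\\ C_\ep^*&B_\ep\end{pmatrix}.
\]
Here $V_\ep$ is symmetric and bounded as $\ep\to0$, and
\begin{equation}\label{ABC}
B_\ep=B+O(\delta),\qquad A_\ep=P-2B+O(\delta),\qquad \Gamma_\ep:=\frac{C_\ep-C_\ep^*}{2i}=\Gamma+O(\delta).
\end{equation}
These coordinates respect the rotational symmetries of the family. If $B$ is invertible on $W$, then for small $\ep$ the configuration $a(\ep)$ is nondegenerate with Morse index $\phi(B)$.
\end{proposition}

\begin{proof}
Write $v_{jk}=v_j-v_k$, $a_{jk}=a_j-a_k$ and $r_{jk}=|a_{jk}|$. Lagrange's identity $|v|^2=M^{-1}\sum_{j<k}m_jm_k|v_{jk}|^2$ gives
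\begin{equation}\label{RZ}
R(v)=3\sum_{j<k}\frac{m_jm_k}{r_{jk}^5}\big(\Re\bar a_{jk}v_{jk}\big)^2-Z(v),\qquad
Z(v)=\sum_{j<k}m_jm_k\Big(\frac1{r_{jk}^3}-\frac1M\Big)|v_{jk}|^2 .
\end{equation}
Consequently
\begin{equation}\label{RJ}
R(v)+R(iv)=3|v|^2+Z(v).
\end{equation}
The central configuration equations say that $a$ lies in the kernel of the Hermitian form $Z$.

Introduce $u\in\C^n$ by $v_j-v_0=u_jb_j$, so that $a$ becomes $(1,\dots,1)$. The matrix of $Z$ then has zero row sums. Its entries are
\[
Z_{jk}=-m_jm_k(r_{jk}^{-3}-M^{-1})\bar b_jb_k\quad(j\ne k),\qquad
Z_{jj}=m_j|b_j|^2\big(|b_j|^{-3}-M^{-1}+O(\ep)\big).
\]
The row sums give $Z_{jj}=O(\ep^2)$, and hence $|b_j|=1+O(\ep)$. Since $Z_{jj}$ is real, they also give in the limit
\begin{equation}\label{equil}
\sum_{k\ne j}w_kg(\th_k-\th_j)=0,\qquad 1\le j\le n .
\end{equation}
These are the critical point equations of Hall's potential. They show that $\Gamma$ is Hermitian. The operators $B$ and $P$ are Hermitian because $h$ and $p$ are real and even. All three annihilate the constants, so they preserve $W$.

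Since $(\ell^{-3}-1)e^{i\th}=p-h+2g$, we have
\begin{equation}\label{Zlim}
\ep^{-2}Z=\langle u,(P-B+2\Gamma)u\rangle+O(\delta\|u\|^2).
\end{equation}
Moreover, $|v|^2=\sum m_j|b_ju_j|^2-M^{-1}|\sum m_jb_ju_j|^2$, so $\ep^{-1}|v|^2=\|u\|^2(1+O(\ep))$. Project $W$ orthogonally onto $E$ and take the isometric factor of the polar decomposition. This gives a complex-linear isometry $\Psi={\rm id}+O(\ep)$ from $(W,\|\cdot\|^2)$ onto $(E,\ep^{-1}|\cdot|^2)$, which commutes with the symmetries. We use the coordinates $u=\Psi(x+iy)$.

In the first sum of \eqref{RZ}, the pairs $(0,j)$ contribute $3\ep\sum w_j(\Re u_j)^2/|b_j|$. All other terms of \eqref{RZ} are $O(\ep^2)$. Hence $V_\ep$ is bounded.

Now take $x=0$ and $\|y\|=1$. Then $\Re u=O(\ep)$, so the pairs $(0,j)$ contribute only $O(\ep^3)$. A pair of satellites contributes $\ep^2w_jw_k\,p(\th_k-\th_j)(y_j-y_k)^2+O(\ep^2\delta)$. Together with \eqref{Zlim}, this gives $B_\ep=P-(P-B)+O(\delta)$.

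Next, the quadratic form of $V_\ep$ satisfies
\[
V_\ep(x,y)+V_\ep(-y,x)=\langle x+iy,(A_\ep+B_\ep+2\Gamma_\ep)(x+iy)\rangle .
\]
By \eqref{RJ} and \eqref{Zlim}, it follows that $A_\ep+B_\ep+2\Gamma_\ep=P-B+2\Gamma+O(\delta)$. Taking real and imaginary parts of these matrices completes \eqref{ABC}.

Finally, the upper left block of $R$ is positive, and its Schur complement is $\ep B_\ep+O(\ep^2)$. This proves the last assertion.
\end{proof}

From now on we complexify \eqref{ess} and restrict it to a sector. Thus $(x,y)\in\C^d\oplus\C^d$, the matrix $V_\ep$ is Hermitian, and the monodromy has size $4d$.

\section{The $\omega$-Morse Indices near $\omega=1$}
Let $R_0=\diag(3I,0)$. On $2\pi$-periodic functions consider the operator
\begin{equation}\label{op}
\cA(\mu,\ep)=-(\pt+i\mu)^2-2J(\pt+i\mu)+\frac R\rho
=\cA_0+\mu\cA_1+\mu^2+\frac{\ep V_\ep}\rho,
\end{equation}
where $\pt=d/dt$, $\cA_0=-\pt^2-2J\pt+R_0/\rho$ and $\cA_1=-2i(\pt+J)$. Its kernel is isomorphic to the eigenspace of the monodromy for $\omega=e^{2\pi i\mu}$. For real $\mu$ it is self-adjoint, and its Morse index is the $\omega$-Morse index of \eqref{ess}. We use the product $(u,v)=\frac1\pi\int_0^{2\pi}u^*v\,dt$.

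The operator $\cA_0$ consists of $d$ copies of the linearized Kepler operator. For $e>0$, the periodic solutions of one copy are spanned by
\begin{equation}\label{xi}
\xi_1=(0,1),\qquad \xi_2=(e\rho\sin t,\rho^2),\qquad \xi_3=(\rho\cos t,-(1+\rho)\sin t);
\end{equation}
see Appendix B. They represent a rotation of the ellipse, a shift in time, and a change of eccentricity.

Let $\Pi$ be the orthogonal projection onto $(\ker\cA_0)^\perp$. For small $\mu\in\C$ and small $\ep$, the block $\Pi\cA\Pi$ is invertible. Let $F(\mu,\ep)$ be its Schur complement, written as a $3\times3$ matrix of $d\times d$ blocks in the basis \eqref{xi}. Then $F$ is holomorphic in $\mu$, it is Hermitian for real $\mu$, and $\ker F\cong\ker\cA$. For real $\mu$, the $\omega$-Morse index differs from $\phi(F)$ by a constant.

\begin{lemma}\label{lem:F}
Write $T(z)=zG+Q$ and $c=\frac23\eta^5$. Then
\begin{equation}\label{Fexp}
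F(\mu,\ep)=\mu G+\mu^2G'+\ep Q+O(|\mu|^3+\ep|\mu|+\ep\delta),
\end{equation}
where $G'$ is a constant matrix whose $(2,2)$ block is $-cI$.
\end{lemma}

\begin{proof}
Expand the Schur complement of \eqref{op}. The coefficient of $\mu$ is $(\xi_a,\cA_1\xi_b)$, and the term of first order in $\ep V_\ep$ is $\ep(\xi_a,\rho^{-1}V_\ep\xi_b)$. By \eqref{appG}, \eqref{appQ} and \eqref{ABC}, these are $G_{ab}$ and $\ep Q_{ab}+O(\ep\delta)$.

Since $G_{a2}=0$ for all $a$, the function $\cA_1\xi_2$ is orthogonal to $\ker\cA_0$. The $(2,2)$ coefficient of $\mu^2$ is therefore $(\xi_2,\xi_2)-(\cA_1\xi_2,\cA_0^{-1}\cA_1\xi_2)$. By \eqref{appc}, it equals $-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $D=\diag(\ep^{-1/4}I,\ep^{-1/2}I,\ep^{-1/4}I)$. By \eqref{Fexp}, as $\ep\to0$,
\begin{equation}\label{limits}
D\,F(\sqrt\ep z,\ep)\,D\to L(z):=\begin{pmatrix}0&0&-2iez\\0&\Lambda-cz^2&0\\2iez&0&0\end{pmatrix},\qquad
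\ep^{-1}F(\ep z,\ep)\to T(z),
\end{equation}
locally uniformly in $z\in\C$.

If $\Lambda$ has a negative eigenvalue, then $\det L$ has a non-real zero. If $\Lambda$ is invertible, then $\det T$ is a polynomial of degree exactly $2d$, so it does not vanish identically. Under either hypothesis of (i), Hurwitz's theorem yields a non-real zero $\mu$ of $\det F(\cdot,\ep)$. The multiplier $e^{2\pi i\mu}$ lies off $\U$. This proves (i).

For (ii), choose $0<z_-<z_+$ so that the spectrum of $\Lambda$ lies in $(cz_-^2,cz_+^2)$. Then $L(\pm z_-)$ and $L(\pm z_+)$ are invertible, with $\phi(L(\pm z_-))=d$ and $\phi(L(\pm z_+))=2d$. For small $\ep$, the intervals
\[
[-\sqrt\ep z_+,-\sqrt\ep z_-],\qquad[\ep z_0,\ep z_r],\qquad[\sqrt\ep z_-,\sqrt\ep z_+]
\]
are disjoint. By \eqref{limits}, the index $\phi(F)$ varies over them by at least $d$, $2d$ and $d$, respectively. Lemma \ref{lem:count} now gives linear stability.

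This count uses $F$ at finitely many points, and $F$ is invertible at each of them. It is therefore unaffected by a small change of $R$, which proves the last assertion.
\end{proof}

To apply the criterion we record three identities. First,
\begin{equation}\label{mono}
\Lambda=e^2\Sigma+2\eta B=(2+e^2)(B+\kappa P),\qquad \kappa=\frac{e^2}{2+e^2}\in\Big(0,\frac13\Big).
\end{equation}
Since $P\ge0$, the rescaled matrix $B+\kappa P$ is monotone in $e$. Second, replacing $\xi_2$ by $(\xi_2-\eta\xi_1)/e$ gives the congruence
\begin{equation}\label{cong}
T(z)\sim\begin{pmatrix}2B/\eta&0&-2iez\\0&\Sigma&-i\Theta\\2iez&i\Theta&\Sigma\end{pmatrix},\qquad \Theta=4\Gamma-2\eta z .
\end{equation}
Third, if $\Lambda>0$, then
\begin{equation}\label{inf}
\phi(T(z))=d\quad\text{for all real $z$ with $|z|$ large.}
\end{equation}

\begin{lemma}\label{lem:tests}
Fix a sector and $e\in(0,1)$, and let $\ep$ be sufficiently small.
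\begin{itemize}
\item[(i)] If $B>0$ and $P+2B\pm4\Gamma>0$, then $T(0)>0$ and the sector is linearly stable.
\item[(ii)] If $d=1$ and $\Lambda\ne0$, the zeros of $\det T$ are the solutions of
\begin{equation}\label{roots}
(\Lambda z-4B\Gamma)^2=\frac{B\Sigma\,(\Sigma\Lambda-16e^2\Gamma^2)}{2\eta}.
\end{equation}
If in addition $\Lambda>0>B$ and $P+2B<4|\Gamma|$, then the sector is linearly stable.
\item[(iii)] If $d=1$, $\Lambda=0$, $B\Gamma\ne0$ and $\delta=O(\ep)$, then the ERE is unstable.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $(3+\eta)/(1+\eta)>2$. In (i) we therefore have $\Lambda>0$ and $\Sigma\pm4\Gamma>0$. Then $T(0)>0$ by \eqref{cong}, and $T$ has full variation by \eqref{inf}.

For (ii), eliminate the middle entry of $T$ and use \eqref{mono}. This gives
\[
\frac{\det T}{\Lambda}=\frac{2e^2B\Sigma}{\eta\Lambda}\cdot\frac{\Sigma\Lambda-16e^2\Gamma^2}{\Lambda}-4e^2\Big(z-\frac{4B\Gamma}\Lambda\Big)^2,
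\]
which proves \eqref{roots}. If $\Lambda>0>B$, then $0<\Lambda<e^2\Sigma$ and $\Sigma<P+2B<4|\Gamma|$. Hence $\Sigma\Lambda<16e^2\Gamma^2$, and the right side of \eqref{roots} is positive. So $\det T$ has two simple real zeros, and Theorem \ref{thm:crit}(ii) applies.

For (iii), take $D=\diag(\ep^{-1/3},\ep^{-2/3},\ep^{-1/3})$. By \eqref{Fexp},
\[
D\,F(\ep^{2/3}z,\ep)\,D\to\begin{pmatrix}0&2B&-2iez\\2B&-cz^2&-4ie\Gamma\\2iez&4ie\Gamma&0\end{pmatrix}.
\]
The determinant of the limit is $4e^2z(cz^3+8B\Gamma)$, which has two non-real zeros. Hurwitz's theorem finishes the proof.
\end{proof}

\section{The Stability of Rings and Saddles}
\subsection{Computations for the regular ring}
Maxwell's ring is the co-orbital family with $\ep=1/m$, $w_j=1$ and $\th_j=2\pi j/n$. Its angles do not depend on $\ep$, so $\delta=O(\ep)$. Its sectors are the lines spanned by $(e^{ik\th_j})_j$ for $1\le k\le n-1$. On the $k$-th sector, $\Delta_f$ is the number
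\begin{equation}\label{fourier}
\sum_{j=1}^{n-1}f(\th_j)(1-e^{ik\th_j}).
\end{equation}
Replacing $k$ by $n-k$ preserves $B$ and $P$ and changes the sign of $\Gamma$.

For $n\ge3$ put
\[
\alpha=\sum_{j=1}^{n-1}\frac{1-\cos\th_j}{\ell(\th_j)^3},\qquad \beta=\sum_{j=1}^{n-1}\frac{1-\cos2\th_j}{\ell(\th_j)^3}.
\]
In the sector $k=1$, formula \eqref{fourier} gives
\begin{equation}\label{k1}
B=\alpha+\frac\beta4-\frac n2,\qquad P=\frac{3\beta}4,\qquad \Gamma=\frac{\beta-n}4,\qquad P+3B=\frac32(2\alpha+\beta-n).
\end{equation}
The values of $\alpha$ and $\beta$ are
\[
\begin{array}{c|cccc}
n&3&4&5&6\\ \hline
\alpha&\frac1{\sqrt3}&\frac14+\frac1{\sqrt2}&\cot\frac\pi5&\frac54+\frac1{\sqrt3}\\[3pt]
\beta&\frac1{\sqrt3}&\sqrt2&(4-\sqrt5)\cot\frac\pi5&3+\frac1{\sqrt3}
\end{array}
\]
For $n=5,6$, the values of \eqref{fourier}, rounded to four decimals, are as follows.
\begin{center}
\begin{tabular}{ccrrrr}
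\toprule
$n$&$k$&$B$&$P$&$P+2B$&$4|\Gamma|$\\ \midrule
5&1&$-0.5167$&$1.8209$&$0.7876$&$2.5722$\\
5&2&$3.9046$&$4.4304$&$12.2396$&$1.0515$\\
6&1&$-0.2783$&$2.6830$&$2.1264$&$2.4226$\\
6&2&$5.9717$&$7.1830$&$19.1264$&$2.4226$\\
6&3&$7.2500$&$9.0000$&$23.5000$&$0$\\ \bottomrule
\end{tabular}
\end{center}

\subsection{The classification of regular rings}
\begin{proof}[Proof of Theorem \ref{thm:ring}]
For $n\ge7$ the assertion is \cite[Theorem 1.1]{HLO} together with \cite{OS}.

For $n=2$ we have $P=0$ and $B=-7/4$. For $n=3,4$ we have $2\alpha+\beta<n$, so $P+3B<0$ in the first sector. In these three cases $\Lambda<0$ for every $e$ by \eqref{mono}. The ERE is unstable by Theorem \ref{thm:crit}(i).

Let $n\in\{5,6\}$. By the table and Lemma \ref{lem:tests}(i), the sectors $2\le k\le n-2$ are linearly stable, in agreement with \cite{HLO}. In the sectors $k=1$ and $k=n-1$ we have $B<0<P+3B$. Hence $\Lambda=2B+e^2(P+B)$ changes sign exactly once, from negative to positive, at
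\[
e^2=\frac{-2B}{P+B}=\frac{2n-4\alpha-\beta}{2\alpha+2\beta-n}=e_n^2 .
\]
For $e<e_n$ the ERE is unstable by Theorem \ref{thm:crit}(i). For $e=e_n$ it is unstable by Lemma \ref{lem:tests}(iii). For $e>e_n$ the table gives $P+2B<4|\Gamma|$, so Lemma \ref{lem:tests}(ii) shows that these two sectors are linearly stable as well.
\end{proof}

\subsection{Stable saddles}
For $n=5,6$, the table shows that $B$ is invertible on $W$ with $\phi(B)=2$. By Proposition \ref{prop:red}, the stable rings just found are stable saddles. To reach small eccentricities we use eight satellites with alternating masses. Such rings were considered for $e=0$ in \cite{Xu}.

\begin{proof}[Proof of Theorem \ref{thm:saddle}(i)]
It remains to treat a fixed $e\in(0,1/2]$. In this range $0<\kappa\le1/9$ and $\eta\ge\sqrt3/2$.

{\bf Step 1. The sectors.} Let $n=8$ and $\th_j=j\pi/4$. Take $w_j=s>1$ for even $j$ and $w_j=1$ for odd $j$. For two concentric squares at these angles, the tangential central configuration equations hold by reflection symmetry. The two radial equations have the form $|b_j|^{-3}=1+O(\ep)$, and the implicit function theorem solves them. We obtain a co-orbital family with fourfold symmetry.

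For $k=0,1,2,3$, consider the vectors $u_j=e^{ik\th_j}\hat u_j$, where $\hat u_j$ depends only on the parity of $j$. On this plane, in orthonormal coordinates,
\[
\Delta_f=\begin{pmatrix}s\gamma_k+\gamma&-\sqrt s\,\sigma_k\\-\sqrt s\,\sigma_k&\gamma_k+s\gamma\end{pmatrix},
\]
where, with $1\le j\le7$,
\[
\gamma=\sum_{j\ \rm odd}f(\th_j),\qquad \gamma_k=\sum_{j\ \rm even}f(\th_j)(1-e^{ik\th_j}),\qquad \sigma_k=\sum_{j\ \rm odd}f(\th_j)e^{ik\th_j}.
\]
From \eqref{hpg}, to four decimals,
\begin{center}
\begin{tabular}{crrrrr}
\toprule
$f$&$\gamma$&$\gamma_1$&$\sigma_1$&$\gamma_2$&$\sigma_2$\\ \midrule
$h$&$8.6319$&$-0.6893$&$7.5897$&$2.1213$&$0$\\
$p$&$11.5621$&$1.0607$&$7.9787$&$2.1213$&$0$\\
$g$&$0$&$-0.6464$&$-0.1945$&$0$&$-1.4651$\\ \bottomrule
\end{tabular}
\end{center}
For $k=0$, the part lying in $W$ is a line on which $\Delta_f=(1+s)\gamma$. So $B,P>0$ and $\Gamma=0$ there. For $k=2$, the matrix $B$ is positive and $P+2B>\diag(28,28s)$, while $4\Gamma$ is off-diagonal with entries smaller than $6\sqrt s$. Lemma \ref{lem:tests}(i) applies to both sectors. The sector $k=3$ is the complex conjugate of the sector $k=1$, so we consider only $k=1$ from now on.

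{\bf Step 2. The threshold mass ratio.} With the coefficients of $f=h+\kappa p$, we have
\[
s^{-1}\det(B+\kappa P)=\gamma_1^2+\gamma^2-\sigma_1^2+\gamma_1\gamma\,(s+s^{-1}).
\]
This is strictly decreasing for $s\ge1$, because $\gamma_1\gamma<0$. The trace of $B+\kappa P$ is positive. The displayed expression exceeds $0.6$ at $(\kappa,s)=(0,2.4)$ and is below $-0.4$ at $(\kappa,s)=(1/9,4.6)$. By monotonicity in $\kappa$, there is $s_e\in(2.4,4.6)$ such that $\Lambda>0$ for $1\le s<s_e$, and $\Lambda\ge0$ has rank one at $s=s_e$.

Fix $s=s_e$. For $s\ge2.4$ the matrix $P-7I$ has positive trace and
\[
\det(P-7I)>12.25s^2-17.3s-27.2>0 .
\]
Thus $P>7I$. Since $B+\kappa P$ is singular and $\tr B>0$, the matrix $B$ has one negative eigenvalue and one eigenvalue larger than $\tr B>7.94(1+s)$. Also $B\ge-\kappa P$ and $(3+\eta)/(1+\eta)<2.072$, so
\[
\Sigma\ge(1-2.072/9)P>5.38I .
\]
By \eqref{cong}, $T(z)$ is invertible exactly when
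\[
S(z)=\Sigma-2\eta e^2z^2B^{-1}-\Theta\Sigma^{-1}\Theta
\]
is invertible, and then $\phi(T(z))=1+\phi(S(z))$.

{\bf Step 3. A point where $S>0$.} Take $z'=\eta^{-1}\tr\Gamma$. Then $\Theta$ is traceless, and
\[
\Theta^2\le\big(1.672(s-1)^2+0.606s\big)I<24.5I .
\]
Furthermore,
\[
2\eta e^2z'^2B^{-1}\le\frac{2e^2}{\eta}\cdot\frac{0.42(1+s)}{7.94}\,I<0.2I .
\]
Hence $S(z')>(5.38-0.2-24.5/5.38)I>0$.

{\bf Step 4. A point where $S<0$.} Expand
\[
S(z)=-2\eta z^2\Xi+8\eta z(\Gamma\Sigma^{-1}+\Sigma^{-1}\Gamma)+S(0),\qquad
\Xi=e^2B^{-1}+2\eta\Sigma^{-1}=B^{-1}\Lambda\Sigma^{-1}.
\]
The matrix $\Xi$ has rank one, and its form is positive on the positive eigenvector of $B$. So $\Xi\ge0$. Its kernel is spanned by $\Sigma v$, where $\Lambda v=0$. On the vector $\Sigma v$, the form of the linear coefficient of $S$ equals $16\eta\langle\Gamma v,\Sigma v\rangle$. Since $Bv=-\kappa Pv$, this is a positive multiple of $\langle\Gamma v,Pv\rangle$.

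We may take $v=(\sqrt s,r)$ with $r=\sigma_1/(\gamma+\gamma_1/s)$, using the coefficients of $h+\kappa p$. The table gives $0.85<r<1$, and
\begin{align*}
\Gamma v&\approx\big(\sqrt s\,(0.1945r-0.6464s),\ 0.1945s-0.6464r\big),\\
Pv&\approx\big(\sqrt s\,(1.0607s+11.5621-7.9787r),\ (1.0607+11.5621s)r-7.9787s\big).
\end{align*}
The product of the first components is less than $-8s$. The product of the second components has modulus less than $2s$. Therefore $\langle\Gamma v,Pv\rangle<0$.

It follows that, as $z\to+\infty$, the trace of $S(z)$ is negative and $\det S(z)$ is asymptotic to a positive multiple of $z^3$. So $S(z'')<0$ for some $z''>z'$.

{\bf Step 5. Conclusion.} Decrease $s$ slightly below $s_e$. Then $\Lambda>0$, the matrix $B$ is still invertible with $\phi(B)=1$, and still $\phi(T(z'))=1$ and $\phi(T(z''))=3$. By \eqref{inf}, the index of $T$ takes the successive values $2,1,3,2$. Its variation is $4=2d$, so Theorem \ref{thm:crit}(ii) applies.

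All sectors are now linearly stable for small $\ep$. On $W$, the operator $B$ is invertible with $\phi(B)=2$. By Proposition \ref{prop:red}, the ERE is a stable saddle.
\end{proof}

For the last proof we use the following result of Hall and Moeckel \cite{M94}: every solution of \eqref{equil} for which $B$ is invertible on $W$ is the limit of a co-orbital family.

\begin{proof}[Proof of Theorem \ref{thm:saddle}(ii)]
We now work on the whole space $W$, so $d=n-1$. Put $\zeta=\sqrt{7/\eta}$. Consider the following conditions on a solution of \eqref{equil}.
\begin{itemize}
\item[(a)] $\Lambda>0$, and $B$ is invertible with $\phi(B)=2$.
\item[(b)] $T(\pm\zeta)$ are invertible with index $2$, and $\det T$ has four simple zeros in $(-\zeta,\zeta)$.
\item[(c)] Five satellites have weight $1$ and divide the circle into arcs shorter than $1.3$. The other weights have sum less than $1/2$.
\end{itemize}
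By \eqref{inf}, conditions (a) and (b) give a variation of $(d-2)+4+(d-2)=2d$. Theorem \ref{thm:crit}(ii) and Proposition \ref{prop:red} then give a stable saddle for small $\ep$. Being nondegenerate, its configuration continues to all nearby masses, and the ERE stays linearly stable. So it suffices to satisfy (a)--(c) for every $n\ge5$.

{\bf The case $n=5$.} Take the regular pentagon. As $e\to1$, both $\Lambda$ and $\Sigma$ tend to $\Lambda_1=P+3B>0$ in each Fourier sector. By \eqref{roots}, the two zeros in a sector have the form $z_{\rm c}\pm z_{\rm r}$, where $z_{\rm c}=4B\Gamma/\Lambda$ stays bounded and
\[
\eta z_{\rm r}^2\to\frac{B(\Lambda_1^2-16\Gamma^2)}{2\Lambda_1}.
\]
This limit lies in $(6.2,6.3)$ for $k=1,4$, and it exceeds $31$ for $k=2,3$.

Let $e$ be close enough to $1$. For $k=1,4$ the centers $z_{\rm c}$ are opposite and nonzero. These two sectors therefore give four distinct zeros in $(-\zeta,\zeta)$, and each has index $1$ at $\pm\zeta$. For $k=2,3$ we have $T(0)>0$ and no zero in $[-\zeta,\zeta]$, so $T>0$ on that interval. Thus (a)--(c) hold for all $e$ in some interval $(e_*,1)$. We fix such an $e$.

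{\bf Adding a satellite.} Suppose (a)--(c) hold for $n$ satellites. Let $\th_*$ minimize the function $\th\mapsto\sum_kw_k(\ell^{-1}+\ell^2/2)(\th_k-\th)$. Its second derivative at $\th_*$ is $B_*=\sum_kw_kh(\th_k-\th_*)$.

We have $h\ge-1$ everywhere, and $h>7.6$ for $0<|\th|\le0.65$. By (c), one satellite of weight $1$ lies within $0.65$ of $\th_*$. Hence $B_*>7.6-4.5>3$.

Add a satellite of small weight $w$ near $\th_*$. To remove the rotations, fix $\th_1$ and omit the first equation of \eqref{equil}, which follows from the others. At $w=0$ the Jacobian of the remaining equations is block triangular. It is invertible because $B$ is invertible and $B_*\ne0$. So the solution continues to small $w>0$.

In the orthonormal coordinates $\sqrt{w_j}\,u_j$, the entries coupling the new satellite to the old ones are $O(\sqrt w)$. As $w\to0$, the three operators on $W$ converge to
\[
B\oplus B_*,\qquad P\oplus P_*,\qquad \Gamma\oplus0,
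\]
where $P_*\ge0$. In the new scalar block we have $T_*(0)>0$ and $\Sigma_*\ge2B_*$. By \eqref{mono},
\[
0<\Lambda_*\le(e^2+\eta)\Sigma_*\le\tfrac54\Sigma_* .
\]
By \eqref{roots}, the zeros of this block satisfy
\[
z^2=\frac{B_*\Sigma_*^2}{2\eta\Lambda_*}\ge\frac{4B_*^2}{5\eta}>\zeta^2 .
\]
So $T_*>0$ on $[-\zeta,\zeta]$, and the direct sum satisfies (a) and (b). These conditions are open, and (c) also persists for small $w$. Hence (a)--(c) hold for $n+1$ satellites, which completes the induction.
\end{proof}

\appendix
\section*{Appendix}
\section{Index Jumps and Linear Stability}
The following count is an elementary case of the theory of splitting numbers \cite{Long}.

\begin{lemma}\label{lem:count}
Let $F(\mu)=F(\mu,\ep)$ be the matrix of Section 3. Suppose that $F$ is invertible at real points $\mu_0<\dots<\mu_l$ with $\mu_l-\mu_0<1$, and that
\[
\sum_j|\phi(F(\mu_j))-\phi(F(\mu_{j-1}))|\ge4d .
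\]
Then the monodromy in this sector is diagonalizable with spectrum in $\U$.
\end{lemma}

\begin{proof}
By analyticity, $\det F$ has finitely many zeros in $[\mu_0,\mu_l]$. The index is constant between them, and at each zero it changes by at most $\dim\ker F$. So these kernels have total dimension at least $4d$. They correspond to eigenspaces of the monodromy for distinct eigenvalues $e^{2\pi i\mu}\in\U$. Since the monodromy has size $4d$, these eigenspaces span the whole space.
\end{proof}

\section{Computations for the Kepler Operator}
For $d=1$, the equation $\cA_0(x,y)=0$ reads
\[
x''-2y'=3x/\rho,\qquad y''+2x'=0 .
\]
Its solutions are classical \cite{TH}, and the linearized Kepler system is also the starting point of \cite{HOS}. Substitution shows that the functions \eqref{xi} are solutions, and so is
\[
\xi_4=(2,0)-3\tau(t)\xi_2,\qquad \tau(t)=\int_0^t\rho^{-2}.
\]
Since $\tau(t)-t/\eta^3$ is periodic, we can write $\xi_4=-3\eta^{-3}(t\xi_2+\psi)$ with $\psi$ periodic.

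The expression $\Omega(u,v)=u\cdot v'-u'\cdot v+2u\cdot Jv$ is constant on pairs of solutions. Evaluating it at $t=0$ gives
\[
\Omega(\xi_1,\xi_2)=\Omega(\xi_2,\xi_3)=0,\qquad \Omega(\xi_1,\xi_3)=e,\qquad \Omega(\xi_2,\xi_4)=\eta^2 .
\]
For real periodic $u,v$, integration by parts gives $\frac1\pi\int_0^{2\pi}\Omega(u,v)\,dt=2(u,(\pt+J)v)$. Therefore
\begin{equation}\label{appG}
(\xi_a,\cA_1\xi_b)=-2i\,\Omega(\xi_a,\xi_b),\qquad 1\le a,b\le3 .
\end{equation}

From $\cA_0(t\xi_2+\psi)=0$ we get $\cA_0\psi=2(\pt+J)\xi_2$. That is, $\cA_1\xi_2=-i\cA_0\psi$. Hence
\begin{align}
(\xi_2,\xi_2)-(\cA_1\xi_2,\cA_0^{-1}\cA_1\xi_2)&=(\xi_2,\xi_2)+2(\xi_2,(\pt+J)\psi)\notag\\
&=2\,\Omega(\xi_2,t\xi_2+\psi)=-\tfrac23\eta^5 .\label{appc}
\end{align}

Finally, write $\xi_a=(x_a,y_a)$ and
\[
q_{ab}=(\xi_a,\rho^{-1}V_\ep\xi_b)=\frac1\pi\int_0^{2\pi}\frac{x_ax_bA_\ep+y_ay_bB_\ep+x_ay_bC_\ep+y_ax_bC_\ep^*}{\rho}\,dt .
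\]
Odd integrands contribute nothing. Apart from polynomial integrals in $\cos t$, we need only
\[
\frac1\pi\int_0^{2\pi}\frac{dt}\rho=\frac2\eta,\qquad \frac1\pi\int_0^{2\pi}\frac{\sin^2t}\rho\,dt=\frac2{1+\eta}.
\]
The result is
\begin{equation}\label{appQ}
\begin{gathered}
q_{11}=\frac{2B_\ep}\eta,\qquad q_{12}=2B_\ep,\qquad q_{13}=0,\qquad q_{23}=-2e(C_\ep-C_\ep^*)=-4ie\Gamma_\ep,\\
q_{22}=e^2A_\ep+(2+3e^2)B_\ep,\qquad q_{33}=A_\ep+\Big(3+\frac2{1+\eta}\Big)B_\ep .
\end{gathered}
\end{equation}
In particular, $C_\ep+C_\ep^*$ does not appear. Substituting \eqref{ABC} gives $T(0)+O(\delta)$.

\end{document}
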